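\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp weighted inequalities for fractional integrals]{Sharp weighted
inequalities for fractional integrals of symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every closed subgroup $G$ of $O(n)$ we find all the exponents, endpoints and
mixed radial-angular norms included, for which the Stein-Weiss inequality holds
on $G$-invariant functions. For radial functions and limiting exponents we
identify the best constant up to a threshold, past which extremals appear. We
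also show that radial extremals need not be unique.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge 2$ and $0<\g<n$. This paper deals with the fractional integral
$$
(T_\g v)(x)=\int_{\R^n}\frac{v(y)}{|x-y|^\g}\,dy
$$
and with the inequality
\begin{equation}\label{SW}
\||x|^{-\beta}T_\g v\|_{L^q(\R^n)}\le C\||x|^\alpha v\|_{L^p(\R^n)}.
\end{equation}
The first part of the next theorem is due to E. M. Stein and G. Weiss
\cite{SW}. The second was found by B. S. Rubin \cite{R} and, independently, by
P. L. De N\'apoli, I. Drelichman and R. G. Dur\'an \cite[Theorem 1.2]{DDD}.

\begin{theorem}\label{known}
Suppose that $1<p\le q<\infty$, $\alpha<\frac n{p'}$, $\beta<\frac nq$ and
$\alpha+\beta+\g=\frac n{p'}+\frac nq$. Then \eqref{SW} is valid for every $v$
if $\alpha+\beta\ge0$, and for every radial $v$ if
$\alpha+\beta\ge(n-1)(\frac1q-\frac1p)$.
\end{theorem}

Neither range can be enlarged. Two questions remain: how much is gained from a
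symmetry weaker than the radial one, and what the best constant is in the radial
inequality.

We answer the first question completely. Let $S$ be the unit sphere of $\R^n$,
$\sigma$ its surface measure and $\omega=\sigma(S)$. Given a closed subgroup $G$
of $O(n)$, we call $v$ \emph{invariant} if $v\circ R=v$ for all $R\in G$, and we
put
$$
d=\min_{\theta\in S}\dim (G\theta).
$$
It turns out that, for invariant functions, the last condition of Theorem
\ref{known} has to be replaced by
\begin{equation}\label{newrange}
\alpha+\beta\ge d\Big(\frac1q-\frac1p\Big).
\end{equation}
We prove this in the larger scale of the norms
$$
\|v\|_{L^pL^a}=\Big(\int_0^\infty\|v(r\,\cdot)\|_{L^a(S)}^p\,r^{n-1}\,dr\Big)^{1/p},
$$
with the usual change if $p=\infty$.

\begin{theorem}\label{main}
Let $G$ be a closed subgroup of $O(n)$, $0<\g<n$, $\alpha,\beta\in\R$ and
$1\le p,q,a,b\le\infty$. Put $\mu=(n-1-d)\max\{\frac1a-\frac1b,0\}$. The
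inequality
\begin{equation}\label{mixed}
\||x|^{-\beta}T_\g v\|_{L^qL^b}\le C\||x|^\alpha v\|_{L^pL^a}
\end{equation}
holds for all invariant $v\ge0$ if and only if:
\begin{enumerate}
\item[(i)] $p\le q$ and $\alpha+\beta+\g=\frac n{p'}+\frac nq$;
\item[(ii)] $\alpha<\frac n{p'}$ and $\beta<\frac nq$, equality being allowed
when $(p,q)=(1,\infty)$;
\item[(iii)] $\alpha+\beta\ge(n-1)(\frac1q-\frac1p)+\mu$;
\item[(iv)] if there is equality in {\rm(iii)}, one of the following holds:
\begin{enumerate}
\item[(A)] $1<p<q<\infty$;
\item[(B)] $\mu>0$, $p=1$ and $1<a\le q<\infty$;
\item[(C)] $\mu>0$, $q=\infty$ and $1<p\le b<\infty$;
\item[(D)] $\mu>0$, $1<a<b<\infty$, and either $(p,q)=(1,\infty)$ or
$1<p=q<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For $a=p$ and $b=q$, \eqref{mixed} is \eqref{SW}, and {\rm(iii)--(iv)} reduce to
\eqref{newrange}, with strict inequality if $p=1$ or $q=\infty$. The two parts
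of Theorem \ref{known} correspond to $d=0$ and $d=n-1$. For
$G=O(k)\times O(n-k)$ one has $d=\min\{k,n-k\}-1$. Even the circle acting on
$\mathbb{C}^{n/2}$ by scalar multiplication, for which $d=1$, improves the
Stein-Weiss range.
\end{remark}

We turn to the second question. Let $1<p<q<\infty$ and
$$
\lambda=\frac1{p'}+\frac1q,\qquad \g_*=n-1+\lambda,\qquad
\tau=\min\Big\{\frac n{p'}-\alpha,\ \frac nq-\beta\Big\}.
$$
The radial range in Theorem \ref{known} is $\g\le\g_*$, $\tau>0$, and the
limiting case $\alpha+\beta=(n-1)(\frac1q-\frac1p)$ is $\g=\g_*$. Let $H_{p,q}$
be the norm of the convolution with $|t|^{-\lambda}$ from $L^p(\R)$ to
$L^q(\R)$, and
$$
C_*=\omega^{\frac1q-\frac1p}\,\pi^{\frac{n-1}2}\,
\frac{\Gamma(\lambda/2)}{\Gamma(\g_*/2)}\,H_{p,q}.
$$

\begin{theorem}\label{best}
Let $1<p<q<\infty$. For $\alpha,\beta,\g$ in the radial range, let $C_{rad}$ be
the best constant in \eqref{SW} for radial functions.
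\begin{enumerate}
\item[(a)] If $\g<\g_*$, then $C_{rad}$ is attained.
\item[(b)] There is $\tau_0=\tau_0(n,p,q)$, with
$0<\tau_0<2\min\{\frac1{p'},\frac1q\}$, such that for $\g=\g_*$:
\begin{itemize}
\item if $\tau>\tau_0$, then $C_{rad}=C_*$ and it is not attained;
\item if $\tau<\tau_0$, then $C_{rad}>C_*$ and it is attained;
\item if $\tau=\tau_0$, then $C_{rad}=C_*$, and it is attained when $q=p'$.
\end{itemize}
\item[(c)] Let $q=p'$. For every $\g<\g_*$ close enough to $\g_*$ there are
admissible $\alpha,\beta$ with two nonnegative radial extremals, neither of
which is a multiple of a dilate of the other.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-explicit}
In particular, $C_{rad}=C_*$ in the limiting case whenever
$\alpha\le\frac{n-2}{p'}$ and $\beta\le\frac{n-2}q$. This covers both one-weight
inequalities, $\alpha=0$ and $\beta=0$. By E. H. Lieb's theorem \cite{L},
$H_{p,q}$ is explicit if $q=p'$, $p=2$ or $q=2$. For instance,
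\begin{equation}\label{lieb}
H_{q',q}=\pi^{\frac2q-\frac12}\,\frac{\Gamma(\frac12-\frac1q)}{\Gamma(1-\frac1q)}.
\end{equation}
\end{remark}

\begin{remark}
We do not compute $\tau_0$, nor the value of $C_{rad}$ when $\g<\g_*$ or
$\tau<\tau_0$. The only case of Theorem \ref{best} in which the existence of
extremals is left undecided is $\g=\g_*$, $\tau=\tau_0$, $q\ne p'$.
\end{remark}

Several cases of Theorem \ref{main} were known. For $G=O(n)$, necessity was
studied by J. Duoandikoetxea \cite{D}, and the characterization for all
$1\le p,q\le\infty$ is due to A. Nowak and K. Stempak \cite{NS}. For the trivial
group, P. D'Ancona and R. Luc\`a \cite[Theorem 1.3]{DL} gave (i)--(iii) as
sufficient conditions when $a\le b$, with (iii) strict if $p=1$ or $q=\infty$.
Theorem \ref{main} adds the endpoints with $p=1$ or $q=\infty$. It also shows
that equality in (iii) must be removed from the statement in the arXiv version
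of \cite{DL} when $p=q$ and $a=1$ or $b=\infty$. The alternatives (A)--(D) have
the same form as those found by T. Chen and W. Sun \cite{CS}, after D. R. Adams
and R. J. Bagby \cite{AB}, for Cartesian mixed norms without weights or
symmetry. The role of the smallest orbits in Sobolev imbeddings on manifolds was
brought out by E. Hebey and M. Vaugon \cite{HV}; see H. Tan and Z. Yang
\cite{TY} for fractional spaces on closed manifolds.

As for Theorem \ref{best}, part (a) was proved by Lieb \cite{L} for
$\alpha,\beta\ge0$ (see \cite{DDS} for other exponents, without the radial
constraint), and its extension uses standard tools. To our knowledge, parts (b)
and (c) are new. The threshold in (b) is of the kind discovered by H. Brezis and
L. Nirenberg \cite{BN}.

The plan is the following. Section 2 rewrites the problem on the cylinder
$\R\times S$. Section 3 contains the estimates on the sphere, and Section 4 the
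proof of Theorem \ref{main}. Theorem \ref{best} is proved in Section 5. In
Section 6 we deduce a weighted imbedding theorem, with an explicit sharp
constant at the radial endpoint.

\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, $G$ and the
exponents, and $X\sim Y$ if also $Y\lesssim X$. The norm of $L^p(\R;L^a(S))$ is
denoted by $\|\cdot\|_{p,a}$.

Besides the inequalities of Young and Hardy-Littlewood-Sobolev, the maximal
theorem and the Marcinkiewicz theorem, we need two known results.

\begin{theorem}[\cite{FS}; see also {\cite[Proposition 2.1]{CS}}]\label{FS}
If $1<p,a<\infty$, the Hardy-Littlewood maximal operator $M$, acting in the
variable $t\in\R$, is bounded on $L^p(\R;L^a(S))$.
\end{theorem}

\begin{theorem}[\cite{BL}]\label{BL}
If $1\le r<\infty$, $(h_i)$ is bounded in $L^r$ and $h_i\to h$ a.e., then
$\|h_i\|_r^r-\|h_i-h\|_r^r\to\|h\|_r^r$.
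\end{theorem}

Dilating the characteristic function of an annulus shows that \eqref{mixed}
forces $\alpha+\beta+\g=\frac n{p'}+\frac nq$. We assume this from now on and
set
$$
s=n-\g,\qquad \delta=\frac1p-\frac1q,\qquad
\kappa=\frac nq-\beta-\frac\g2=\alpha-\frac n{p'}+\frac\g2 .
$$
Then (iii) reads $s\ge\delta+\mu$, and $\tau=\frac\g2-|\kappa|$.

Following \cite{DDD}, we regard $T_\g$ as a convolution in the radial variable.
Let $f(t,\theta)=e^{(\alpha+n/p)t}v(e^t\theta)$. Since
$|e^t\theta-e^u\eta|^2=e^{t+u}(4\sinh^2\frac{t-u}2+|\theta-\eta|^2)$, we have
$$
e^{(n/q-\beta)t}\,T_\g v(e^t\theta)=\cK f(t,\theta):=
\int_\R\int_S W(t-u,\theta,\eta)f(u,\eta)\,d\sigma(\eta)\,du,
$$
where
\begin{equation}\label{W}
W(t,\theta,\eta)=e^{\kappa t}\big(4\sinh^2\tfrac t2+|\theta-\eta|^2\big)^{-\g/2}.
\end{equation}
Thus \eqref{mixed} is the inequality $\|\cK f\|_{q,b}\le C\|f\|_{p,a}$.

Let $D(\theta,r)=\{\eta\in S:|\theta-\eta|<r\}$. For $j\ge0$ put $r_j=2^{2-j}$
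and
$$
A_jg(\theta)=r_j^{1-n}\int_{D(\theta,r_j)}g\,d\sigma,\qquad
B_jh(t)=r_j^{-1}\int_{|t-u|<r_j}h(u)\,du .
$$
For $|t|\ge4$ we have $W\sim e^{\kappa t-\g|t|/2}$, while for $|t|<4$
$$
1\lesssim W\sim(|t|+|\theta-\eta|)^{-\g}\sim
\sum_{j\ge0}r_j^{-\g}\chi_{\{|t|<r_j\}}\chi_{\{|\theta-\eta|<r_j\}}.
$$
Hence, for $f\ge0$,
\begin{equation}\label{split}
\cK f\sim\cL f+\cF f,
\end{equation}
where
$$
\cL f=\sum_{j\ge0}r_j^sB_jA_jf,\qquad
\cF f(t)=\int_\R\int_S e^{\kappa(t-u)-\g|t-u|/2}f(u,\eta)\,d\sigma(\eta)\,du .
$$

\section{Estimates on the sphere}

Put $m=n-1-d$. Fix an orbit $O\subset S$ of dimension $d$, and consider the
decreasing sequence of invariant sets
$$
E_j=\{\theta\in S:\operatorname{dist}(\theta,O)<r_j/4\}.
$$
All the information about $G$ that we need is in the next lemma.

\begin{lemma}\label{orbits}
Let $g\ge0$ be an invariant function on $S$, and let $j\ge0$.
\begin{enumerate}
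\item[(a)] $\|A_jg\|_b\lesssim r_j^{-\mu}\|g\|_a$ for $1\le a,b\le\infty$, with
$\mu$ as in Theorem \ref{main}.
\item[(b)] $\sigma(E_j)\sim r_j^m$.
\item[(c)] If $g=0$ outside $E_j$, then $A_jg\gtrsim r_j^{-m}\|g\|_1$ on $E_j$.
In particular, $A_j\chi_{E_j}\gtrsim\chi_{E_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, for $0<r\le4$, every orbit in $S$ contains $\gtrsim r^{-d}$
points at mutual distances at least $2r$. This is trivial if $d=0$. Otherwise,
given $\theta_0\in S$, choose $X_1,\dots,X_d$ in the Lie algebra of $G$ such that
the vectors $X_i\theta_0$ are independent, and let
$\Psi_\theta(z)=\exp(\sum z_iX_i)\theta$. The differential $D\Psi_\theta(z)$ is
continuous in $(z,\theta)$ and injective at $(0,\theta_0)$. So there are $c>0$,
a cube around $0\in\R^d$ and a neighborhood of $\theta_0$ on which
$|\Psi_\theta(z)-\Psi_\theta(z')|\ge c|z-z'|$. The image of a grid of mesh
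$2r/c$ gives the points. Finitely many such neighborhoods cover $S$, and the
claim follows.

The caps of radius $r$ centered at these points are disjoint, and $g$ has the
same integral over all caps of radius $r$ centered on one orbit. Therefore
$\int_{D(\theta,r)}g\lesssim r^d\|g\|_1$ for every $\theta$. Applying this to
$g^a$ and using H\"older's inequality, we get
$\|A_jg\|_\infty\lesssim r_j^{-m/a}\|g\|_a$. Together with
$\|A_jg\|_a\lesssim\|g\|_a$, this gives (a) for $a\le b$. For $b<a$ it suffices
to recall that $S$ has finite measure.

The claim with $r=r_j/4$ gives $\sigma(E_j)\gtrsim r_j^m$. Since $O$ is a compact
submanifold of dimension $d$, it is covered by $\lesssim r_j^{-d}$ caps
$D(\xi_i,r_j/4)$ with $\xi_i\in O$. The caps $D(\xi_i,r_j/2)$ then cover $E_j$,
and (b) follows. Finally, if $\theta\in E_j$, then
$D(\theta,r_j)\supset D(\xi,r_j/2)$ for some $\xi\in O$. Hence, for $g$ as in
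(c),
$$
\|g\|_1\le\sum_i\int_{D(\xi_i,r_j/2)}g\lesssim r_j^{-d}\int_{D(\xi,r_j/2)}g
\le r_j^mA_jg(\theta).
$$
\end{proof}

The endpoints depend on how the bounds in (a) can be summed over $j$. The
sufficiency parts of the following lemma adapt L. I. Hedberg's argument \cite{H}
and the interpolation proof of B. Jawerth's imbedding \cite{J}, respectively.

\begin{lemma}\label{sums}
Let $J=\sum_{j\ge0}r_j^\mu A_j$ and $c_j(g)=r_j^\mu\|A_jg\|_b$. For invariant
$g\ge0$:
\begin{enumerate}
\item[(a)] the estimate $\|Jg\|_b\lesssim\|g\|_a$ holds if and only if $\mu>0$
and $1<a<b<\infty$;
\item[(b)] if $1\le q<\infty$, the estimate
$\|(c_j(g))_j\|_{\ell^q}\lesssim\|g\|_a$ holds if and only if $\mu>0$ and
$1<a\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu=0$, both estimates fail for $g=1$. So let $\mu>0$, which means that
$m\ge1$, $a<b$ and $\mu=\frac ma-\frac mb$.

\emph{Sufficiency in} (a). The maximal operator $M_Sg=\sup_jA_jg$ is bounded on
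$L^a(S)$. Using $A_jg\le M_Sg$ for $r_j\le\rho$ and
$A_jg\lesssim r_j^{-m/a}\|g\|_a$ for $r_j>\rho$, we obtain
$$
Jg\lesssim\rho^\mu M_Sg+\rho^{-m/b}\|g\|_a\qquad(\rho>0).
$$
Optimizing in $\rho$ gives $Jg\lesssim(M_Sg)^{a/b}\|g\|_a^{1-a/b}$, whence the
estimate.

\emph{Sufficiency in} (b). For arbitrary $g$, let $Pg$ be the average of
$|g|\circ R$ over $R\in G$, and define the sublinear operator
$Ug(j)=r_j^{-m/b}\|A_jPg\|_b$. Give the point $j$ the mass $r_j^m$. By Lemma
\ref{orbits}(a), $Ug(j)\lesssim r_j^{-m/c}\|g\|_c$ for $c=1$ and $c=b$. Summing
a geometric series, we see that $U$ is of weak types $(1,1)$ and $(b,b)$ (bounded
on $L^\infty$ if $b=\infty$). By the Marcinkiewicz theorem,
$$
\sum_jc_j(Pg)^a=\sum_jr_j^m\,Ug(j)^a\lesssim\|g\|_a^a .
$$
This is enough, because $\ell^a\subset\ell^q$.

\emph{Necessity}. Let
$$
g_k=\frac{\chi_{E_k}}{\sigma(E_k)},\qquad
h_{k,c}=\sum_{j=1}^kr_j^{-m/c}\chi_{E_j}.
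$$
If $c<\infty$, then $h_{k,c}^c\sim\sum_{j=1}^kr_j^{-m}\chi_{E_j}$, since the sets
are nested and the coefficients grow geometrically. So
$\|h_{k,c}\|_c\sim k^{1/c}$, while $\|h_{k,\infty}\|_\infty=k$. Take $g=g_k$ if
$a=1$, and $g=h_{k,a}$ if $a>1$. In both cases Lemma \ref{orbits}(c) gives
$$
r_j^\mu A_jg\gtrsim r_j^{-m/b}\chi_{E_j}\qquad(1\le j\le k).
$$
Thus $Jg\gtrsim h_{k,b}$ and $\|(c_j(g))_j\|_{\ell^q}\gtrsim k^{1/q}$. Now let
$k\to\infty$. If $a=1$, then $\|g\|_a=1$ and both estimates fail. If $a>1$, then
$\|g\|_a\sim k^{1/a}$, so the first fails for $b=\infty$ and the second for
$q<a$.
\end{proof}

\section{Proof of the weighted HLS theorem for invariant functions}

By \eqref{split}, to prove Theorem \ref{main} we must decide when both $\cF$ and
$\cL$ are bounded from $L^p(\R;L^a)$ to $L^q(\R;L^b)$ on nonnegative invariant
functions.

The kernel $w(t)=e^{\kappa t-\g|t|/2}$ of $\cF$ does not depend on the angles.
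So $\cF$ is bounded exactly when convolution with $w$ maps $L^p(\R)$ to
$L^q(\R)$. By Young's inequality, this is the case if $p\le q$ and
$|\kappa|<\frac\g2$, or if $(p,q)=(1,\infty)$ and $|\kappa|=\frac\g2$.
Conversely, let $h=\chi_{[0,R]}$ with $R$ large. Then $w*h\gtrsim h$, which
forces $p\le q$. If $|\kappa|\ge\frac\g2$, then $w*h\ge R$ on a half-line, which
forces $q=\infty$ and $p=1$. If $|\kappa|>\frac\g2$, then $w*h$ is moreover
unbounded. Hence $\cF$ is bounded if and only if (i) and (ii) hold.

We now assume $p\le q$ and study $\cL$. The norm of $B_j$ from $L^p$ to $L^q$ is
$\lesssim r_j^{-\delta}$. By Minkowski's inequality and Lemma \ref{orbits}(a),
$$
\|\cL f\|_{q,b}\lesssim\sum_jr_j^{s-\delta-\mu}\|f\|_{p,a},
$$
so $\cL$ is bounded if $s>\delta+\mu$. In the other direction, let
$f=\chi_{\{|t|<r_j/2\}}\chi_E$, with $E=E_j$ if $a<b$ and $E=S$ otherwise. Then
$\cL f\gtrsim r_j^sf$ and $\|f\|_{q,b}\sim r_j^{-\delta-\mu}\|f\|_{p,a}$. Letting
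$j\to\infty$, we see that (iii) is necessary.

There remains the case $s=\delta+\mu$, which we divide according to $p$ and $q$.

\begin{enumerate}
\item[1.] Let $1<p<q<\infty$ and $\phi(u)=\|f(u,\cdot)\|_a$. Then
$$
\|\cL f(t,\cdot)\|_b\lesssim\sum_jr_j^\delta B_j\phi(t)
\lesssim\int_\R|t-u|^{\delta-1}\phi(u)\,du,
$$
and $\cL$ is bounded by the one-dimensional Hardy-Littlewood-Sobolev inequality.
This is (A).

\item[2.] Let $p=1$ and $q<\infty$, so that $s-1=\mu-\frac1q$. We show that $\cL$
is bounded if and only if the estimate of Lemma \ref{sums}(b) holds, which gives
(B). By Minkowski's inequality,
$$
\|\cL f\|_{q,b}\le\int_\R\|V_{f(u,\cdot)}\|_{L^q(\R)}\,du,\qquad
V_g(t)=\sum_{j:\,r_j>|t|}r_j^{-1/q}c_j(g).
$$
For $r_{i+1}\le|t|<r_i$ we have
$r_i^{1/q}V_g(t)=\sum_{j\le i}2^{-(i-j)/q}c_j(g)$. Young's inequality for
sequences yields $\|V_g\|_q\lesssim\|(c_j(g))_j\|_{\ell^q}$, and one implication
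follows. For the other, let $f_k=r_k^{-1}\chi_{\{|t|<r_k/2\}}\,g$. Then
$\|f_k\|_{1,a}=\|g\|_a$ and
\begin{equation}\label{delta}
\cL f_k\ge\sum_{j\le k}r_j^{s-1}\chi_{\{|t|<r_j/2\}}A_jg .
\end{equation}
Integrating over the disjoint sets $\{r_j/4\le|t|<r_j/2\}$, we get
$\|\cL f_k\|_{q,b}^q\gtrsim\sum_{j\le k}c_j(g)^q$ for every $k$.

\item[3.] Let $p>1$ and $q=\infty$. The operator $\cL$ is symmetric and preserves
invariance. By averaging over $G$, the norm of an invariant function can be
computed by pairing it with invariant functions. So we may replace $(p,a,q,b)$
by $(q',b',p',a')$, which leaves $\delta$ and $\mu$ unchanged. Case 2 then gives
(C).

\item[4.] Let $(p,q)=(1,\infty)$, so that $s-1=\mu$. Then
$\cL f(t,\cdot)\le J(\int_\R f(u,\cdot)\,du)$. On the other hand, by
\eqref{delta}, $\cL f_k\ge\sum_{j\le k}r_j^\mu A_jg$ for $|t|<r_k/2$. Hence $\cL$
is bounded if and only if $J$ is, and Lemma \ref{sums}(a) gives the first half
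of (D).

\item[5.] Let $1<p=q<\infty$, so that $s=\mu$. Then $\cL f\le2J(Mf)$ and $Mf$ is
invariant. By Theorem \ref{FS}, $\cL$ is bounded if $J$ is. Conversely,
$\cL(\chi_{\{|t|<5\}}g)=2Jg$ for $|t|<1$. Lemma \ref{sums}(a) gives the second
half of (D).
\end{enumerate}
These cases exhaust all pairs $p\le q$, and Theorem \ref{main} is proved. \qed

\section{Best constants and extremals for radial functions}

In this section $1<p<q<\infty$. For radial $v$, the function $f$ depends only on
$t$, and $\cK f=K*f$ with
$$
K(t)=K_{\g,\kappa}(t)=\int_SW(t,\theta,\eta)\,d\sigma(\eta).
$$
Let $N=N(\g,\kappa)$ be the norm of this convolution from $L^p(\R)$ to $L^q(\R)$.
Then $C_{rad}=\omega^{1/q-1/p}N$, and the radial range is
$$
\Omega=\{(\g,\kappa):0<\g\le\g_*,\ |\kappa|<\g/2\}.
$$
Since $K>0$, it is enough to consider nonnegative functions. By an
\emph{extremal} we now mean a function $f\ge0$ with $\|f\|_p=1$ and
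$\|K*f\|_q=N$. Dilations of $v$ correspond to translations of $f$. The kernel of
the adjoint is $\check K(t)=K(-t)=K_{\g,-\kappa}(t)$.

We need an exact description of the kernel.

\begin{lemma}\label{kernel}
Let $n-1<\g<n$, $\nu=\g-n+1$ and
$c_\g=\pi^{\frac{n-1}2}\Gamma(\frac\nu2)/\Gamma(\frac\g2)$. Then
$$
K_{\g,\kappa}(t)=c_\g\,e^{\kappa t-\g|t|/2}
\Big(\frac2{1-e^{-2|t|}}\Big)^\nu\Phi(|t|),
$$
where $\Phi$ is continuous on $[0,\infty)$ and independent of $\kappa$,
$\Phi(0)=1$, $\inf\Phi>0$, and $\Phi(t)\le\exp(-\eps_0\min\{t,1\}^\nu)$ for some
$\eps_0>0$.
\end{lemma}

\begin{proof}
With $r=e^{-|t|}$ we have
$K(t)=e^{\kappa t-\g|t|/2}\int_S|r\theta-\eta|^{-\g}\,d\sigma(\eta)$. By
\cite[3.665(2)]{GR} and Euler's transformation \cite[9.131(1)]{GR}, the integral
equals
$$
\omega\,{}_2F_1\big(\tfrac\g2,\tfrac{\g-n+2}2;\tfrac n2;r^2\big)
=\omega\,(1-r^2)^{-\nu}F(r^2),\qquad
F={}_2F_1\big(\tfrac{n-\g}2,n-1-\tfrac\g2;\tfrac n2;\cdot\big).
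$$
Since $n\ge2$, the three parameters of $F$ are positive. So its $k$-th Taylor
coefficient is positive and, by Stirling's formula, comparable to
$(k+1)^{-1-\nu}$. Gauss's formula and the duplication formula give
$$
\omega F(1)=\frac{2\pi^{n/2}\,\Gamma(\nu)}{\Gamma(\frac\g2)\Gamma(\frac{\nu+1}2)}
=2^\nu c_\g .
$$
Take $\Phi(t)=F(e^{-2t})/F(1)$. This function is decreasing, $\Phi\ge1/F(1)$, and
for $0<t\le1$ we have $1-\Phi(t)\gtrsim\sum_{k\ge1/t}k^{-1-\nu}\gtrsim t^\nu$.
\end{proof}

Let $K_*(t)=c_{\g_*}|t|^{-\lambda}$. The norm of the convolution with $K_*$ is
$N_*=c_{\g_*}H_{p,q}$, and $C_*=\omega^{1/q-1/p}N_*$. From \eqref{W},
\begin{equation}\label{compare}
K_{\g,\kappa}(t)\le6^{(\g'-\g)/2}e^{\kappa t}K_{\g',0}(t)
\qquad(|t|\le1,\ \g\le\g').
\end{equation}
Using this with $\g'=\g_*$ for $|t|\le1$, and \eqref{W} for $|t|>1$, we get
\begin{equation}\label{dominate}
K_{\g,\kappa}(t)\le C|t|^{-\lambda}e^{-|t|/C},
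\end{equation}
uniformly on compact subsets of $\Omega$.

\begin{lemma}\label{plateau}
There is $\kappa_0>0$ with
$0<\frac{\g_*}2-\kappa_0<2\min\{\frac1{p'},\frac1q\}$ such that
$N(\g_*,\kappa)=N_*$ if $|\kappa|\le\kappa_0$, and $N(\g_*,\kappa)>N_*$ if
$\kappa_0<|\kappa|<\frac{\g_*}2$. For $\g=\g_*$ and $|\kappa|<\kappa_0$ there is
no extremal.
\end{lemma}

\begin{proof}
Fix $\g=\g_*$ and write $N(\kappa)=N(\g_*,\kappa)$. The kernels
$\eps^\lambda K(\eps t)$ all have norm $N(\kappa)$, and they tend to $K_*$ as
$\eps\to0$. By Fatou's lemma, $N(\kappa)\ge N_*$. By reflection, $N$ is even. It
is convex, being the supremum of the strictly convex functions
\begin{equation}\label{convex}
\kappa\mapsto\iint g(t)\,e^{\kappa(t-u)}K_{\g,0}(t-u)f(u)\,du\,dt
\end{equation}
over $f,g\ge0$ with $\|f\|_p=\|g\|_{q'}=1$. Moreover,
$K(t)\ge ce^{-(\g/2-\kappa)t}$ for $t>0$, with $c>0$ independent of $\kappa$. By
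scaling, $N(\kappa)\ge c'(\frac\g2-\kappa)^{-\lambda}$, which tends to infinity
as $\kappa\to\frac\g2$.

The main point is that $N=N_*$ on a long interval. For $\ell>0$, substitute
$x=e^{\ell t}$, $y=e^{\ell u}$ and $h(y)=(\ell y)^{-1/p}f(u)$ in the inequality
$$
\Big\|\int_0^\infty|x-y|^{-\lambda}h(y)\,dy\Big\|_{L^q(0,\infty)}
\le H_{p,q}\|h\|_{L^p(0,\infty)}.
$$
We obtain $\|P_\ell*f\|_q\le H_{p,q}\|f\|_p$, where
$$
P_\ell(t)=\Big(\frac\ell{1-e^{-\ell|t|}}\Big)^\lambda\cdot
\begin{cases}e^{-\ell|t|/p'},&t>0,\\ e^{-\ell|t|/q},&t<0.\end{cases}
$$
Now $x\frac d{dx}\log\frac x{1-e^{-x}}=1-\frac x{e^x-1}\le\min\{\frac x2,1\}$ for
$x>0$. Integrating against $dx/x$ from $\ell t$ to $2t$ gives
$$
\frac2{1-e^{-2t}}\le\Big(\frac2\ell\Big)^{\min\{t,1\}}\frac\ell{1-e^{-\ell t}}
\qquad(t>0,\ 0<\ell<2).
$$
Choose $\ell<2$ with $\lambda\log\frac2\ell\le\eps_0$. By Lemma \ref{kernel},
$$
K(t)\le c_\g\,e^{\kappa t-\g|t|/2}\Big(\frac\ell{1-e^{-\ell|t|}}\Big)^\lambda
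\le c_\g P_\ell(t)\qquad\text{if}\quad
\frac\ell q-\frac\g2\le\kappa\le\frac\g2-\frac\ell{p'}.
$$
This interval has positive length, because $\g_*>2\lambda$, and $N=N_*$ on it.

By the properties of $N$ listed above, $\{N=N_*\}=[-\kappa_0,\kappa_0]$ with
$0<\kappa_0<\frac\g2$ and $\frac\g2-\kappa_0\le\ell\min\{\frac1{p'},\frac1q\}$.
If there were an extremal for some $|\kappa|<\kappa_0$, one of the strictly
convex functions \eqref{convex} would reach its maximum over
$[-\kappa_0,\kappa_0]$ at an interior point, which is impossible.
\end{proof}

The next lemma combines Lieb's method of the missing mass \cite{L} with the
concentration function used by P. L. Lions \cite{Li}. We put
$$
\Lambda(f)=\sup_{x\in\R}\int_x^{x+1}f,
$$
a functional which is translation invariant and continuous on $L^p(\R)$.

\begin{lemma}\label{compact}
Let $(\g_i,\kappa_i)\to(\g,\kappa)$ in $\Omega$, with kernels $K_i,K$ and norms
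$N_i,N$. Let $f_i\ge0$ satisfy $\|f_i\|_p=1$ and $N_i-\|K_i*f_i\|_q\to0$.
\begin{enumerate}
\item[(a)] If $\Lambda(f_i)\not\to0$, then a subsequence of translates of the
$f_i$ converges in $L^p$ to an extremal for $(\g,\kappa)$.
\item[(b)] If $\Lambda(f_i)\to0$, then $\g=\g_*$, $N=N_*$ and, after
translations,
$$
\int_{|t|>\rho}\big(f_i^p+(K_i*f_i)^q\big)\,dt\to0\qquad\text{for every }\rho>0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dominate}, the $N_i$ are bounded. By dominated convergence, $K_i\to K$
in $L^1$, and $K_i*h\to K*h$ in $L^q$ for each $h\in L^p$. The same is true of
the adjoints. In particular, $0<N\le\liminf N_i$. Also, if
$h_i\rightharpoonup h$ in $L^r$ with $1<r<\infty$, then $K_i*h_i\to K*h$ and
$\check K_i*h_i\to\check K*h$ in $L^r_{loc}$. This follows by approximating $K$
in $L^1$ by continuous functions with compact support.

(a) After translating and passing to a subsequence, we have $N_i\to N_\infty$,
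$f_i\rightharpoonup f\ne0$ and $K_i*f_i\to K*f$ a.e. The functions
$g_i=(K_i*f_i/\|K_i*f_i\|_q)^{q-1}$ have norm one in $L^{q'}$. They converge
a.e., and hence weakly, to some $g\ne0$, so we may also assume that
$\check K_i*g_i\to\check K*g$ a.e. Since
$$
\|K_i*f_i\|_q=\int f_i\,(\check K_i*g_i)\le\|\check K_i*g_i\|_{p'}\le N_i,
$$
we have $\|\check K_i*g_i\|_{p'}\to N_\infty$. Put $y=\|g\|_{q'}^{q'}\in(0,1]$.
Two applications of Theorem \ref{BL} give
$$
N_\infty^{p'}=\|\check K*g\|_{p'}^{p'}+\lim\|\check K_i*(g_i-g)\|_{p'}^{p'}
\le N_\infty^{p'}\big(y^{p'/q'}+(1-y)^{p'/q'}\big).
$$
As $p'>q'$, it follows that $y=1$ and $g_i\to g$ in $L^{q'}$. Therefore
$$
N\le N_\infty=\int f\,(\check K*g)\le\|K*f\|_q\le N\|f\|_p\le N .
$$
So $f$ is an extremal. Since $\|f\|_p=1$, the weak convergence $f_i\to f$ is
strong.

(b) Let $\vartheta=1$ if $\g=\g_*$, and $\vartheta=0$ otherwise. Fix
$\rho,\eps>0$ and put $K_i^r=K_i\chi_{\{|t|<r\}}$, with $0<r<\rho$. If $r$ is
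small and $i$ is large, then $K_i^r\le(\vartheta+\eps)K_*$. This follows from
Lemma \ref{kernel} and \eqref{compare}, with $\g'=\g_*$ if $\vartheta=1$, and with
$\max\{\g,n-1\}<\g'<\g_*$ if $\vartheta=0$. By \eqref{dominate}, the functions
$(K_i-K_i^r)*f_i$ are bounded in $L^p$ and pointwise at most $C_r\Lambda(f_i)$.
Thus
\begin{equation}\label{far}
\|(K_i-K_i^r)*f_i\|_q\to0 .
\end{equation}
Let $Q_i(\rho)=\sup_x\int_{x-\rho}^{x+\rho}f_i^p\le1$. For every $x$,
$$
\int_{|t-x|<\rho-r}(K_i^r*f_i)^q\,dt
\le(\vartheta+\eps)^qN_*^q\,Q_i(\rho)^{\frac qp-1}\int_{x-\rho}^{x+\rho}f_i^p .
$$
Integration in $x$ gives
$\|K_i^r*f_i\|_q^q\le\frac\rho{\rho-r}(\vartheta+\eps)^qN_*^q\,Q_i(\rho)^{q/p-1}$.
Letting $i\to\infty$, then $r\to0$ and then $\eps\to0$, we find
$$
0<N^q\le\vartheta N_*^q\liminf Q_i(\rho)^{\frac qp-1}.
$$
Hence $\g=\g_*$. By Lemma \ref{plateau}, $N=N_*$ and $Q_i(\rho)\to1$ for every
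$\rho>0$. Choose $\rho_i\to0$ with $Q_i(\rho_i)\to1$, and translate $f_i$ so that
$\int_{-\rho_i}^{\rho_i}f_i^p\to1$. This proves the assertion about $f_i$. The
one about $K_i*f_i$ follows from \eqref{far} with $r<\rho/2$, because on
$\{|t|>\rho\}$ the function $K_i^r*f_i$ only involves
$f_i\chi_{\{|u|>\rho/2\}}$.
\end{proof}

Near the origin, $K_{\g_*,\kappa}$ lies below $K_*$ by a fixed amount. When
$q=p'$, this prevents exact extremals from concentrating.

\begin{lemma}\label{gap}
Let $q=p'$ and $0<\kappa_1<\frac{\g_*}2$. There is $\Lambda_0>0$ such that
$\Lambda(f)>\Lambda_0$ whenever $f$ is an extremal for $(\g_*,\kappa)$ with
$|\kappa|\le\kappa_1$.
\end{lemma}

\begin{proof}
Here $q>2$ and $\lambda=2/q$. Constants will be uniform in
$|\kappa|\le\kappa_1$. By Lemma \ref{kernel}, $K/K_*\to1$ as $t\to0$, and
$K/K_*\le\exp(C|t|-\eps_0|t|^\lambda)$ for $|t|\le1$. Since $\lambda<1$, there
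are $\rho,\eps>0$ such that
\begin{equation}\label{mass}
\tfrac12K_*(t)\le K(t)\le K_*(t)-\eps\qquad(0<|t|\le2\rho).
\end{equation}

If the lemma is false, there is a sequence of extremals with $\Lambda(f)\to0$ and
$\kappa$ convergent. We omit the index. Put
$$
z=\frac{K*f}N,\qquad g=z^{q-1},\qquad w=\frac{\check K*g}N .
$$
Then $\|g\|_p=1$ and $\int fw=1\ge\|w\|_q$. By the case of equality in H\"older's
inequality, $f=w^{q-1}$. By Lemma \ref{compact}(b), we may assume that $w^q=f^p$
and $z^q=g^p$ tend to zero in $L^1(\{|t|>r\})$ for every $r>0$. Let
$I=[-\rho,\rho]$. It follows from H\"older's inequality that the positive numbers
$$
X=\int_If,\qquad Y=\int_Ig
$$
tend to zero. All these properties are preserved if we exchange $(f,w,K)$ and
$(g,z,\check K)$, so we may assume that $Y\le X$.

We first show that, for fixed $0<r\le\rho$ and far enough along the sequence,
\begin{equation}\label{tails}
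\|f\|_{L^p(|t|>r)}+\|g\|_{L^p(|t|>r)}\le C_rX^{q-1}.
\end{equation}
Let $0\le\psi\le1$ be a Lipschitz function equal to $0$ for $|t|\le r/2$ and to
$1$ for $|t|\ge r$. Since $\psi(t)\le\psi(u)+C_r|t-u|$ and
$f\le f\chi_I+\psi f$,
$$
N\psi z\le K*(\psi f)+C_r\,(|\cdot|K)*(f\chi_I+\psi f).
$$
The kernels $|t|K(t)$ are bounded in $L^1\cap L^\infty$ by \eqref{dominate}.
Hence $\|\psi z\|_q\le C_r(\|\psi f\|_p+X)$. By H\"older's inequality,
$$
\|\psi f\|_p\le\|\psi w\|_q\,\|w\|_{L^q(|t|>r/2)}^{q-2}=o(1)\|\psi w\|_q .
$$
Thus $\|\psi z\|_q\le o(1)\|\psi w\|_q+C_rX$, and in the same way
$\|\psi w\|_q\le o(1)\|\psi z\|_q+C_rY$. Adding these, we obtain
$\|\psi z\|_q+\|\psi w\|_q\le C_rX$, which implies \eqref{tails}.

Next, $\int g\,(K*f)=N\ge N_*\ge\int g\,(K_**f)$. By \eqref{mass},
$$
\eps XY\le\iint_{|t-u|>2\rho}g(t)K(t-u)f(u)\,du\,dt .
$$
In this integral $t$ and $u$ are not both in $I$, and the kernels
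$K\chi_{\{|t|>2\rho\}}$ are bounded in $L^1\cap L^\infty$. By Young's inequality
and \eqref{tails} with $r=\rho$, the integral is at most
$C(X^q+YX^{q-1}+X^{2q-2})\le CX^q$. Therefore
\begin{equation}\label{upper}
Y\le CX^{q-1}.
\end{equation}

On the other hand, fix $r<\rho$. Since $q>2$, \eqref{tails} gives
$\int_{-r}^rf\ge X/2$ eventually. By \eqref{mass},
$z(t)\ge cX(|t|+r)^{-\lambda}$ on $I$, and so
$$
Y\ge c\,X^{q-1}\int_I(|t|+r)^{-\lambda(q-1)}\,dt,
$$
with $c>0$ independent of $r$. As $\lambda(q-1)>1$, the last integral tends to
infinity when $r\to0$. For small $r$ this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{best}]
Let $\tau_0=\frac{\g_*}2-\kappa_0$. Apply Lemma \ref{compact}, with fixed
parameters, to a maximizing sequence. It shows that extremals exist if $\g<\g_*$,
and also if $\g=\g_*$ and $N>N_*$. Together with Lemma \ref{plateau}, this proves
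(a) and (b), except for the existence of an extremal when $q=p'$ and
$|\kappa|=\kappa_0$. For that, take extremals $f_i$ for $(\g_*,\kappa_i)$ with
$\kappa_i\to\kappa$ and $|\kappa_i|>\kappa_0$. By Lemma \ref{gap},
$\Lambda(f_i)\not\to0$, and Lemma \ref{compact}(a) applies.

To prove (c), fix $\kappa_1\in(\kappa_0,\frac{\g_*}2)$ and take $\Lambda_0$ from
Lemma \ref{gap}. We claim that, for $\g<\g_*$ close enough to $\g_*$:
\begin{enumerate}
\item[1.] no extremal with $0\le\kappa\le\kappa_1$ has $\Lambda(f)=\Lambda_0$;
\item[2.] every extremal with $\kappa=0$ has $\Lambda(f)<\Lambda_0$;
\item[3.] every extremal with $\kappa=\kappa_1$ has $\Lambda(f)>\Lambda_0$.
\end{enumerate}
Suppose that one of these fails along a sequence $\g_i\to\g_*$, with $\kappa_i$
convergent. Alternative (b) of Lemma \ref{compact} cannot occur. In the first two
cases this is because $\Lambda(f_i)\ge\Lambda_0$, and in the third because
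$N(\g_*,\kappa_1)>N_*$. So in the limit we get an extremal with $\g=\g_*$. In the
second case this contradicts Lemma \ref{plateau}. In the other two the limit
satisfies $\Lambda(f)\le\Lambda_0$, contradicting Lemma \ref{gap}.

Fix such a $\g$. Let $Z_-$ be the set of $\kappa\in[0,\kappa_1]$ for which some
extremal has $\Lambda(f)\le\Lambda_0$, and define $Z_+$ likewise with
$\Lambda(f)\ge\Lambda_0$. These sets cover $[0,\kappa_1]$ by part (a), they are
closed by Lemma \ref{compact}, and they are nonempty by 2 and 3. Hence they have
a common point $\kappa$. By 1, for this $\kappa$ there are extremals $f_\pm$ with
$\Lambda(f_-)<\Lambda_0<\Lambda(f_+)$, and these are not translates of each other.
\end{proof}

\section{An application to weighted imbedding theorems}

For $0<s<\frac n2$, let $\dot H^s_G(\R^n)$ be the space of functions
$u=(-\Delta)^{-s/2}v$ with $v\in L^2(\R^n)$ invariant, normed by $\|v\|_2$.
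Recall that
$$
(-\Delta)^{-s/2}=k(n,s)\,T_{n-s},\qquad
k(n,s)=\frac{\Gamma(\frac{n-s}2)}{2^s\pi^{n/2}\,\Gamma(\frac s2)}.
$$

\begin{theorem}
Let $0<s<\frac n2$, $c\ge-2s$ and $q=\frac{2(n+c)}{n-2s}$. There is a continuous
imbedding
$$
\dot H^s_G(\R^n)\subset L^q(\R^n,|x|^c\,dx)
$$
if and only if $c\le\frac{d(q-2)}2$. For $G=O(n)$, the case of equality is
$0<s<\frac12$, $q=\frac2{1-2s}$, and then every radial $u\in\dot H^s(\R^n)$
satisfies
$$
\big\||x|^{(n-1)s}u\big\|_{L^q(\R^n)}^2\le(2\pi\omega)^{-2s}\,
\frac{\Gamma(\frac12-s)}{\Gamma(\frac12+s)}\,
\big\|(-\Delta)^{s/2}u\big\|_{L^2(\R^n)}^2 .
$$
This constant is optimal, and equality holds only for $u=0$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{main} with $p=a=2$, $b=q$, $\alpha=0$,
$\beta=-c/q$ and $\g=n-s$. In the radial limiting case we have
$s=\frac12-\frac1q$, $\lambda=1-s$ and $\beta=-(n-1)s$. By Theorem \ref{best} and
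Remark \ref{rem-explicit}, the norm of the imbedding is not attained and equals
$$
k(n,s)\,C_*=\omega^{-s}\,k(1,s)\,H_{2,q}.
$$
Here $k(1,s)H_{2,q}$ is the norm of $(-d^2/dt^2)^{-s/2}$ from $L^2(\R)$ to
$L^q(\R)$. Composing this operator with its adjoint and using \eqref{lieb}, we
find that the square of its norm is
$$
k(1,2s)\,H_{q',q}=(2\pi)^{-2s}\,\frac{\Gamma(\frac12-s)}{\Gamma(\frac12+s)},
$$
which gives the stated constant.
\end{proof}

\end{document}
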